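\documentclass{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newproof{proof}{Proof}
\newproof{mainproof}{Proof of Theorem \ref{main}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of an Extremal Bound for Graphs Without 4-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Firke, Kosek, Nash and Williford showed that when $q$ is even, a $C_4$-free graph on $q^2+q$ vertices has at most $\frac12 q(q+1)^2-q$ edges. We prove this by adding two double counts, treating all even $q$ at once and using no bound on the maximum or minimum degree.
\end{abstract}
\end{frontmatter}

All graphs in this paper are finite and simple. A graph is \emph{$C_4$-free} if it contains no cycle of length 4, or equivalently, if no two of its vertices have more than one common neighbor. We write $ex(n,C_4)$ for the maximum number of edges in such a graph on $n$ vertices.

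The study of this function goes back to Erd\H{o}s in 1938 and is surveyed in \cite{FS}. Reiman \cite{R} proved that $ex(n,C_4)\leq \frac n4(1+\sqrt{4n-3})$. An asymptotically matching lower bound was found by Erd\H{o}s, R\'enyi and S\'os \cite{ERS} and by Brown \cite{Br}. For a prime power $q$, they join two distinct points of the projective plane over $\mathbb{F}_q$ when their coordinate vectors are orthogonal. The resulting \emph{polarity graph} is $C_4$-free, with $q^2+q+1$ vertices, $\frac12 q(q+1)^2$ edges and minimum degree $q$.

F\"uredi showed that $ex(q^2+q+1,C_4)\leq \frac12 q(q+1)^2$, first for even $q$ \cite{F1} and later for all $q>13$ \cite{F2}. Lazebnik asked whether a polarity graph remains extremal once a vertex of degree $q$ is removed (see \cite{FKNW}). Firke, Kosek, Nash and Williford \cite{FKNW} settled the even case with the following theorem.

\begin{theorem}\label{main}
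If $q$ is a positive even integer, then every $C_4$-free graph on $q^2+q$ vertices has at most $\frac12 q(q+1)^2-q$ edges.
\end{theorem}

When $q$ is a power of 2, the polarity graph minus a vertex of degree $q$ attains this bound.

In \cite{FKNW}, graphs of maximum degree at most $q+1$ are handled by a short count, and nearly all of the work goes into vertices of larger degree. A series of estimates on 2-paths shows that a counterexample has maximum degree $q+2$, has minimum degree above $\frac q2+1$, and has only one vertex of degree $q+2$. Four families of degree sequences are then ruled out, and the cases $q=2,4$ are taken from \cite{CFS,YR}. Our aim is a self-contained proof that needs none of these steps.

We first fix notation. Let $q\geq 2$ be even, and let $G$ be a $C_4$-free graph with $e$ edges on a set $V$ of $n=q^2+q$ vertices. A vertex $v$ has neighborhood $\Gamma(v)$, degree $d(v)$ and \emph{deficiency} $f(v)=q+1-d(v)$. For $S\subseteq V$ put $f(S)=\sum_{v\in S}f(v)$, and let
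\[
F=f(V)=q(q+1)^2-2e.
\]
Theorem \ref{main} says that $F\geq 2q$. Split $V$ into the vertices of low, middle and high degree,
\[
L=\{v: d(v)\leq q\},\qquad M=\{v: d(v)=q+1\},\qquad H=\{v: d(v)\geq q+2\},
\]
so that $f\geq 1$ on $L$, $f=0$ on $M$ and $f\leq -1$ on $H$. Call an edge \emph{mixed} if it joins $L$ to $H$, and let $m$ be the number of mixed edges.

Because $G$ is $C_4$-free, the edges inside any neighborhood $\Gamma(v)$ form a matching. Let $t(v)$ be the number of mixed edges in this matching, and let $u(v)$ be the number of vertices of $\Gamma(v)$ that it leaves unmatched. Thus $u(v)$ counts the edges at $v$ that lie in no triangle, and $u(v)\geq 1$ whenever $d(v)$ is odd. Finally, let $p(v)=f(\Gamma(v)\cap L)$.

The plan is to bound $F$ from below twice, with $m$ appearing with opposite signs in the two bounds. Several of the tools are known. The use of parity at vertices of degree $q+1$ goes back to F\"uredi \cite{F1}, and when $H$ is empty our argument is essentially the short count in \cite{FKNW}. Deficiencies, and double counts of edges weighted by them, are used by He, Ma and Yang \cite{HMY} and by Ma and Yang \cite{MY}, who build on F\"uredi's work. In particular, Lemma \ref{local} below refines \cite[Lemma 3.2]{MY}. The ingredient we add is the term $t(v)$, which lets us gain one unit from every mixed edge, so that vertices of high degree never have to be excluded.

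\begin{lemma}\label{local}
Every vertex $v$ satisfies $p(v)\geq t(v)$ and $p(v)+qf(v)\geq 1+u(v)+t(v)$.
\end{lemma}

\begin{proof}
The mixed edges inside $\Gamma(v)$ are disjoint, so $v$ has at least $t(v)$ neighbors in $L$ and at least $t(v)$ neighbors in $H$. The former gives $p(v)\geq t(v)$, and the latter gives $f(\Gamma(v))\leq p(v)-t(v)$.

The sets $\Gamma(w)\setminus\{v\}$ with $w\in\Gamma(v)$ are pairwise disjoint, since $G$ is $C_4$-free. None of them contains $v$ or an unmatched vertex of $\Gamma(v)$. Using $d(w)-1=q-f(w)$ and $qd(v)=n-qf(v)$, we obtain
\[
n-1-u(v)\;\geq\;\sum_{w\in\Gamma(v)}\bigl(d(w)-1\bigr)\;=\;qd(v)-f(\Gamma(v))\;\geq\; n-qf(v)-p(v)+t(v),
\]
which is the second inequality. \qed
\end{proof}

The first bound on $F$ comes from summing $p$ over all of $V$.

\begin{lemma}\label{first}
We have $qF\geq 2|M|+|H|+m$.
\end{lemma}

\begin{proof}
Vertices of $L$ have degree at most $q$, so $\sum_{v\in V}p(v)=\sum_{w\in L}d(w)f(w)\leq qf(L)$. Add $qf(M\cup H)$ to both sides, and apply the first inequality of Lemma \ref{local} on $L$ and the second on $M\cup H$:
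\begin{align*}
qF&\geq \sum_{v\in L}p(v)+\sum_{v\in M\cup H}\bigl(p(v)+qf(v)\bigr)\\
&\geq |M|+|H|+\sum_{v\in M}u(v)+\Bigl[\,\sum_{v\in H}u(v)+\sum_{v\in V}t(v)\Bigr].
\end{align*}
Since $q+1$ is odd, $\sum_{v\in M}u(v)\geq |M|$. A mixed edge that lies in no triangle is counted by $u$ at its endpoint in $H$, and a mixed edge that lies in a triangle is counted by $t$ at the third vertex of that triangle. Hence the bracket is at least $m$. \qed
\end{proof}

The second bound comes from summing $p$ over $H$ alone.

\begin{lemma}\label{second}
We have $2F\geq 2|L|+|H|-m$.
\end{lemma}

\begin{proof}
A mixed edge with endpoint $w\in L$ contributes $f(w)=1+(f(w)-1)$ to $\sum_{v\in H}p(v)$. Each $w\in L$ lies on at most $q$ mixed edges and has $f(w)-1\geq 0$. Together with Lemma \ref{local}, this gives
\[
|H|-qf(H)\;\leq\;\sum_{v\in H}p(v)\;\leq\; m+q\bigl(f(L)-|L|\bigr).
\]
As $F=f(L)+f(H)$, this says that $m-|H|\geq q(|L|-F)$. Lemma \ref{local} also shows that each $v\in H$ has $p(v)>0$ and therefore lies on a mixed edge, so $m-|H|\geq 0$. Since $q\geq 2$, we conclude that
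\[
m-|H|\;\geq\;\frac 2q\bigl(m-|H|\bigr)\;\geq\; 2\bigl(|L|-F\bigr),
\]
as required. \qed
\end{proof}

It only remains to add the two bounds.

\begin{mainproof}
By Lemmas \ref{first} and \ref{second}, $(q+2)F\geq 2(|L|+|M|+|H|)=2q(q+1)$. Hence
\[
F\;\geq\;\frac{2q(q+1)}{q+2}\;=\;2q-2+\frac{4}{q+2}\;>\;2q-2.
\]
The integer $F=q(q+1)^2-2e$ is even, so $F\geq 2q$. That is, $e\leq \frac12 q(q+1)^2-q$. \qed
\end{mainproof}

We close by noting that the argument extends to $n=q^2+q+1-r$ vertices, where $q$ is even and $1\leq r\leq q-1$. Now $F=(q+1)n-2e$ and $qd(v)=n+r-1-qf(v)$, so the constant $1$ in Lemma \ref{local} becomes $r$. Lemma \ref{first} then reads $qF\geq (r+1)|M|+r|H|+m$. Replacing $\frac2q$ by $\frac{r+1}{q}$ in the proof of Lemma \ref{second} gives $(r+1)F\geq (r+1)|L|+|H|-m$. The sum of these is $(q+r+1)F\geq (r+1)n$. Since $n>(q+r+1)(q-r)$, we get $F\geq (r+1)(q-r)+1$, and therefore
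\[
ex(q^2+q+1-r,C_4)\;\leq\;\tfrac12 q(q+1)^2-rq+\tfrac12 r^2 .
\]
For even $q$ this sharpens the bound $\frac12 q(q+1)^2-0.92rq$, which Ma and Yang \cite[Theorem 1.3]{MY} proved for sufficiently large $r\leq 0.01q$ and $q$ of either parity.

\end{document}
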